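\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{Existence and Non--existence of Hamiltonian Structures for Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equations $u_t=\nabla\cdot(a(u)\nabla u)+b(u)\cdot\nabla u$ on a torus of any dimension which are Hamiltonian near their constant solutions are completely determined. Every smooth Poisson bracket is allowed, local or not and of any rank. Whenever a Hamiltonian structure exists, one can be written down from the mean of $u$ and one symmetry. The porous medium equation and curve shortening flow are Hamiltonian, while the periodic Burgers and Navier--Stokes equations are not. For the heat equation on the circle we construct a bracket which is non--degenerate on an open dense set and has no Casimir functions other than constants.
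\end{abstract}

\section{Introduction}

Dissipation does not by itself prevent an evolution equation from being Hamiltonian. Hojman \cite{H} showed how to build a Poisson bracket of rank two from a constant of the motion and a symmetry which changes it. Gomberoff and Hojman \cite{GH} applied this to several field equations, among them the periodic heat equation, which had served as a standard example of a non--Hamiltonian system. Bustamante and Hojman \cite{BH}, improving on earlier brackets of infinite rank for the heat equation, proposed a family which they expected to reach maximal rank, but they left its invertibility open. In finite dimensions, further existence criteria are given in \cite{BiBM,AGRV}, and obstructions for nonholonomic systems are studied in \cite{BoBM}. These works do not decide whether a diffusion equation is Hamiltonian when no suitable symmetry is known.

In this article we decide the question for the equations
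\begin{equation}\label{eq}
u_t=f(u)\equiv\nabla\cdot\big(a(u)\nabla u\big)+b(u)\cdot\nabla u ,
\qquad x\in(\mathbb R/2\pi\mathbb Z)^d ,
\end{equation}
where $a>0$ and $b=(b_1,\dots,b_d)$ are smooth on an open interval $I$.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] Equation \eqref{eq} has a Hamiltonian structure on some open set containing the constant functions with values in $I$.
\item[(ii)] There are a constant vector $c$, a constant $\kappa$ and a real polynomial $Q$ without zeros in $I$ such that
\begin{equation}\label{cond}
b=a\,c ,\qquad (Qa)'=\kappa a .
\end{equation}
Here $\deg Q\le1$, except that $\deg Q=2$ is also allowed when $d=1$ and $c=0$.
\item[(iii)] Equation \eqref{eq} has a Hamiltonian structure of rank at most two on the set of all smooth $I$--valued functions, and its Hamiltonian is the mean of $u$.
\end{enumerate}
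\end{theorem}

The heat equation bracket of \cite{GH} is the case $a=Q=1$, $c=0$. The diffusivities in (ii) are familiar from group classification: powers and exponentials from Ovsiannikov \cite{O}, and those with quadratic $Q$ from Akhatov, Gazizov and Ibragimov \cite{AGI} and Bluman, Reid and Kumei \cite{BRK}. The main new point is that no other equation of the class is Hamiltonian, whatever bracket is used. The proof relies on the Poincar\'e--Dulac normal form, which Foias and Saut developed for dissipative field equations (see \cite{FHS}). The use of resonances as obstructions goes back to Poincar\'e, and to Zakharov and Schulman \cite{ZS} for wave equations.

Section 2 fixes the definitions and recalls the construction, and Section 3 proves a converse to it. Section 4 gives the non--degenerate bracket for the heat equation. Theorem \ref{main} is proved in Section 5, and Sections 6 and 7 treat the Burgers and Navier--Stokes equations.

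\section{Outline of the Method}

Let $\E$ be the Fr\'echet space of smooth real functions on the torus, and let $\langle u,v\rangle$ be the average of $uv$. A map is smooth if all its iterated directional derivatives exist and are jointly continuous. We write $D_v$ for the derivative in the direction $v$, and $X(F)=D_XF$ and $[X,Y]=D_XY-D_YX$ for vector fields $X,Y$.

A \emph{Hamiltonian structure} for $u_t=f(u)$ on an open set $U\subset\E$ consists of
\begin{itemize}
\item a smooth map $(u,\phi)\mapsto J(u)\phi$ from $U\times\E$ to $\E$, with each $J(u)$ linear and antisymmetric, and
\item a function $H$ with a smooth gradient $\delta H:U\to\E$,
\end{itemize}
such that
\begin{equation}\label{jac}
\langle\phi,(D_{J\omega}J)\chi\rangle+\text{cyclic in }(\phi,\chi,\omega)=0 ,
\qquad f=J\,\delta H .
\end{equation}
Neither $J$ nor $H$ depends on time. Nothing is assumed about locality, translation invariance or rank.

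Put $\omega=\delta H(u)$ in the Jacobi identity and use $(D_vJ)\delta H=D_vf-JD_v\delta H$. The two terms containing the Hessian of $H$ cancel by its symmetry, and there remains
\[
\langle\phi,(D_fJ)\chi\rangle=\langle\phi,D_{J\chi}f\rangle-\langle\chi,D_{J\phi}f\rangle .
\]
Write $u=\sum u_ke^{ik\cdot x}$ and $\partial_j=\partial/\partial u_j$. Let $f^k$ be the Fourier coefficients of $f$, and let $J^{kl}=\langle e^{-ik\cdot x},Je^{-il\cdot x}\rangle$ be the bracket of $u_k$ and $u_l$. The last identity then reads
\begin{equation}\label{inv}
f(J^{kl})=\sum_{j\in\mathbb Z^d}\big(\partial_jf^k\,J^{jl}+\partial_jf^l\,J^{kj}\big).
\end{equation}
The mean $m=u_0$ is conserved by \eqref{eq}, that is, $f^0=0$.

We use the construction of \cite{H,GH} in the following form (see also \cite{AGRV}). Set $(X\wedge Y)\phi=\langle Y,\phi\rangle X-\langle X,\phi\rangle Y$. Suppose that $\xi$ is a smooth vector field with $\xi(m)=1$, and that $[\xi,f]$ is a multiple of $f$. Then
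\begin{equation}\label{hoj}
J=f\wedge\xi ,\qquad H=m
\end{equation}
is a Hamiltonian structure. Indeed, $J\,\delta m=J1=f$, and the cyclic sum in \eqref{jac} is, up to sign, the trivector $f\wedge\xi\wedge[f,\xi]=0$ evaluated on $\phi,\chi,\omega$.

\section{Converse of the Method}

Assume statement (i) of Theorem \ref{main}. We show that a symmetry like $\xi$ must exist on every finite set of modes.

Expand all quantities about the constants $m\in I$ as formal Taylor series in the $u_k$, $k\ne0$. The coefficients are smooth functions of $m$, and a prime denotes $\partial/\partial m$. A monomial $u^\alpha$ is labelled by a finite unordered list $\alpha$ of nonzero wave vectors, with repetitions allowed. Define its momentum and weight by
\[
P(\alpha)=\sum_{k\in\alpha}k ,\qquad S(\alpha)=\sum_{k\in\alpha}|k|^2 ,
\]
and call a nonempty list \emph{resonant} if $|P(\alpha)|^2=S(\alpha)$. By translation invariance, all monomials of $f^k$ have momentum $k$. A given monomial therefore occurs in $\partial_jf^k$ for at most one $j$. For this reason each Taylor coefficient of the sums below receives only finitely many contributions. The linear part of $f^k$ is $a(m)\lambda_ku_k$, where
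\[
\lambda_k=-|k|^2+i\,c\cdot k ,\qquad c=b(m)/a(m).
\]

We first determine the Hamiltonian. By antisymmetry, $f(H)=0$. If $H_\alpha u^\alpha$ were a nonconstant term of lowest degree in $H$, this would give $H_\alpha\sum_{k\in\alpha}\lambda_k=0$. That is impossible, since the sum has real part $-S(\alpha)$. Hence the Taylor series of $H$ is a function $h(m)$, and $f=J\,\delta H$ becomes
\begin{equation}\label{row}
f^k=h'(m)\,J^{k0}.
\end{equation}
The linear part of $f^k$ does not vanish, so $h'$ has no zeros.

Next we make a formal change of variables
\[
u_k=\psi_k(m,z)=\sum_{P(\alpha)=k}\psi_\alpha(m)z^\alpha ,\qquad \psi_{\{k\}}=1 ,
\]
which turns $f/a(m)$ into a vector field $N$ with components $N^k=\sum_{P(\alpha)=k}N_\alpha z^\alpha$. For a list of length at least two, the coefficient of $z^\alpha$ in $N(\psi_k)=f^k(\psi)/a(m)$ gives
\begin{equation}\label{hom}
\big(|P(\alpha)|^2-S(\alpha)\big)\psi_\alpha+N_\alpha=\text{terms determined at lower degree}.
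\end{equation}
Choose $\psi_\alpha=0$ if $\alpha$ is resonant and $N_\alpha=0$ if it is not. The divisors are integers independent of $m$, so all coefficients are smooth in $m$. Now $N^k$ is $\lambda_kz_k$ plus resonant monomials of higher degree. In particular it is a polynomial in the $z_j$ with $|j|\le|k|$, and only its linear term contains a mode with $|j|=|k|$.

Equations \eqref{inv} and \eqref{row} are tensorial, so they hold in the variables $(m,z)$, with $f=aN$. From now on $\partial_j=\partial/\partial z_j$. Separate the terms $j=0$ in \eqref{inv} and evaluate them by \eqref{row}. For $k,l\neq0$ and $\Lambda^{kl}=h'J^{kl}/a$ we obtain
\begin{equation}\label{lam}
N(\Lambda^{kl})-\sum_{j\ne0}\big(\partial_jN^k\,\Lambda^{jl}+\partial_jN^l\,\Lambda^{kj}\big)
=N^k(N^l)'-N^l(N^k)' .
\end{equation}

\begin{proposition}\label{probe}
The vector $c$ is constant. Moreover, for every $K\ge1$ there is a vector field $Y$ in the variables $z_k$, $0<|k|\le K$, such that
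\begin{equation}\label{sym}
Y(N^k)-N(Y^k)=(N^k)' ,\qquad 0<|k|\le K .
\end{equation}
Each $Y^k$ is a combination of resonant monomials of momentum $k$, with complex coefficients smooth in $m$.
\end{proposition}

Equation \eqref{sym} says that $\partial_m-Y$ commutes with $N$ on these modes. It is thus a symmetry of the kind used in \eqref{hoj}.

\begin{proof}
We read off $Y$ from the brackets with a single mode of high frequency.

For a monomial $z^\alpha$ in the $(k,l)$ component, consider the quantities $P(\alpha)-k-l$ and $S(\alpha)-|k|^2-|l|^2$. The linear operator on the left of \eqref{lam} preserves both, and both vanish for every term on the right. We may therefore discard all terms of $\Lambda$ for which either is nonzero.

There are finitely many nonempty lists $\beta$ with $S(\beta)\le K^2$. For each of them, $\beta\cup\{j\}$ is resonant only if
\[
2j\cdot P(\beta)=S(\beta)-|P(\beta)|^2 .
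\]
This confines $j$ to a hyperplane if $P(\beta)\neq0$, and it is impossible if $P(\beta)=0$. Finitely many hyperplanes and a ball cannot cover $\mathbb Z^d$. So we can choose $L\in\mathbb Z^d$ with $|L|>K$ such that
\begin{equation}\label{gen}
\text{neither }\beta\cup\{L\}\text{ nor }\beta\cup\{L-P(\beta)\}\text{ is resonant, for any such }\beta .
\end{equation}

For $0<|k|\le K$ write $\Lambda^{kL}=z_LY^k+R^k$, where $R^k$ does not contain $z_L$. The monomials of $Y^k$ have momentum $k$ and weight $|k|^2$, so they are resonant and involve only modes with $|j|\le K$. In the $(k,L)$ component of \eqref{lam}, collect the monomials containing $z_L$. They have the form $z_Lz^\alpha$ with $S(\alpha)=|k|^2$, and they arise as follows.
\begin{itemize}
\item $N(z_LY^k)$ contributes $z_L\big(\lambda_LY^k+N(Y^k)\big)$.
\item $N(R^k)$ contributes nothing. A contribution would need a monomial $z_Lz^\beta$ in some $N^j$, with $\beta$ a nonempty part of $\alpha$, and \eqref{gen} excludes this.
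\item $\sum_j\partial_jN^k\Lambda^{jL}$ contributes $z_LY(N^k)$, because $N^k$ involves only modes with $|j|\le K$.
\item $\sum_j\partial_jN^L\Lambda^{kj}$ contributes $\lambda_Lz_LY^k$, from the linear term of $N^L$. A nonlinear monomial $z_jz^\beta$ of $N^L$ does not contain $z_L$. If it contributed, $\beta$ would be part of $\alpha$ and $j=L-P(\beta)$, which \eqref{gen} excludes.
\end{itemize}
Comparing with the right side of \eqref{lam}, we find
\begin{equation}\label{pre}
N(Y^k)-Y(N^k)=\lambda_L'N^k-\lambda_L(N^k)' .
\end{equation}
The linear part of $Y^k$ is a multiple of $z_k$, so the left side has no linear part. Hence $\lambda_L'\lambda_k=\lambda_L\lambda_k'$. Adding this equation for $k$ and $-k$ gives $-2|k|^2\lambda_L'=0$. Since $\lambda_L\neq0$, it follows that $\lambda_k'=0$ for $0<|k|\le K$, and so $c$ is constant. Replacing $Y$ by $Y/\lambda_L$ turns \eqref{pre} into \eqref{sym}.
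\end{proof}

Call a list \emph{primitive} if it has no resonant proper sublist of length at least two. Let $y_kz_k$ be the linear part of $Y^k$, and let $\alpha$ be primitive and resonant, of length at least two, with $|P(\alpha)|\le K$. The coefficient of $z^\alpha$ in \eqref{sym} involves only $N_\alpha$, $Y_\alpha$ and the linear parts. The terms in $Y_\alpha$ cancel because $\sum_{j\in\alpha}\lambda_j=\lambda_{P(\alpha)}$. This leaves
\begin{equation}\label{ode}
N_\alpha'=\theta(\alpha)N_\alpha ,\qquad \theta(\alpha)=\sum_{j\in\alpha}y_j-y_{P(\alpha)} .
\end{equation}
In particular, $N_\alpha$ either vanishes identically on $I$ or has no zeros.

\section{Heat Equation}

Consider $u_t=u_{xx}$ on the circle. The bracket of \cite{GH} is $u_{xx}\wedge1$. As in \cite{BH}, we add wedge products of commuting symmetries to it. The symmetries used in \cite{BH} are linear, and the resulting brackets degenerate whenever some $u_k$ with $k\neq0$ vanishes, which happens on a dense set. Nonlinear symmetries avoid this.

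\begin{theorem}\label{heat}
The heat equation on the circle has a translation invariant Hamiltonian structure on all of $\E$, with $H=m$, such that $J(u)$ is injective and has dense range at every point of the open dense set $\Omega=\{u_1\ne0\}$. All its $C^1$ Casimir functions are constant. No Hamiltonian structure defined near a constant state is injective at all nearby nonconstant states.
\end{theorem}

\begin{proof}
For $k\ge2$ let $M_k=u_1^{k(k+1)/2}\,\bar u_1^{\,k(k-1)/2}$. This monomial transforms like $u_k$ under the heat flow and under translations. On $\Omega$ introduce the real coordinates $m,\rho,s_1,s_2,\dots$, where $s_1$ is an angle, by
\[
u_1=e^{\rho+is_1},\qquad u_k=(s_{2k-2}+is_{2k-1})M_k\quad(k\ge2).
\]
The coordinate vector fields are $\partial_m=1$, $\partial_\rho=-u_{xx}$ and $V_j=\partial/\partial s_j$, where
\[
V_1=u_x ,\qquad V_{2k-2}=2\,\mathrm{Re}\big(M_ke^{ikx}\big),\qquad V_{2k-1}=2\,\mathrm{Re}\big(iM_ke^{ikx}\big).
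\]
They are polynomial on all of $\E$. They commute on $\Omega$, and hence everywhere. Define
\begin{equation}\label{Jheat}
J=u_{xx}\wedge1+\sum_{j\ge1}e^{-j^3}\,V_{2j-1}\wedge V_{2j}.
\end{equation}
For $j\geq2$ the $j$th term has degree $j^2+(j+1)^2$ in $u_1,\bar u_1$ and involves only the frequencies $j$ and $j+1$. The series therefore converges locally uniformly with all derivatives, and $J(u)$ extends to a map from distributions to $\E$. Each partial sum is built from commuting vector fields and so satisfies the Jacobi identity, which passes to the limit. All the fields commute with $u_x$, so $J$ is translation invariant. The $V_j$ have zero mean, so $J1=u_{xx}$.

On $\Omega$ the only nonzero brackets between coordinates are the constants $\{m,\rho\}=1$ and $\{s_{2j-1},s_{2j}\}=e^{-j^3}$, together with their opposites. Thus $v=J\phi$ is inverted explicitly by
\begin{gather*}
\langle\phi,1\rangle=-D_v\rho ,\qquad \langle\phi,u_{xx}\rangle=-D_vm ,\\
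\langle\phi,V_{2j}\rangle=e^{j^3}D_vs_{2j-1},\qquad
\langle\phi,V_{2j-1}\rangle=-e^{j^3}D_vs_{2j}.
\end{gather*}
The pairings with $1,V_2,V_3,\dots$ determine all $\phi_k$ with $k\ne\pm1$. Since $u_1\neq0$, the pairings with $u_x$ and $u_{xx}$ then determine $\phi_{\pm1}$. So $J(u)$ is injective even on distributions. By antisymmetry no nonzero distribution annihilates its range, which is therefore dense. A $C^1$ Casimir function has zero differential on $\Omega$, and hence on $\E$.

Finally, let $J$ belong to any Hamiltonian structure near the constant $m$, and put $g(\epsilon)=J^{1l}(m+\epsilon\cos2x)$ with $l\in\mathbb Z$. Equation \eqref{inv} gives $4\epsilon\,dg/d\epsilon=(1+l^2)g$. Since $1+l^2$ is never divisible by $4$, the only solution smooth at $\epsilon=0$ is $g=0$. Hence $J(m+\epsilon\cos 2x)$ annihilates $\cos x$ and $\sin x$ for all small $\epsilon$.
\end{proof}

\section{Nonlinear Diffusion Equations}

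We now prove Theorem \ref{main}. Clearly (iii) implies (i). Let $\Phi$ be a primitive of $a$. When $b=ac$ with $c$ constant,
\begin{equation}\label{Phi}
f=(\Delta+c\cdot\nabla)\Phi(u).
\end{equation}

\paragraph{Construction of the bracket: (ii) implies (iii).}
By \eqref{cond}, $aQ=\kappa\Phi+\text{const}$. If $\deg Q\le1$, take $\eta=Q(u)$. Its mean is $Q(m)$, and
\[
D_\eta f=(\Delta+c\cdot\nabla)(aQ)=\kappa f ,\qquad D_f\eta=Q'f .
\]
If $d=1$, $c=0$ and $Q=Q_2u^2+Q_1u+Q_0$, let $w$ be the primitive of $u-m$ with zero mean, and take
\[
\eta=Q(u)+Q_2\,w\,u_x .
\]
This is the potential symmetry of \cite{AGI,BRK}, combined with a dilation so that it preserves the period. Integration by parts gives $\langle w,u_x\rangle=m^2-\langle u,u\rangle$, so the mean of $\eta$ is again $Q(m)$. Since $D_fw=\Phi_x$, we have
\begin{align*}
D_\eta f&=(a\eta)_{xx}=\kappa f+Q_2\big(u_x\Phi_x+2(u-m)f+wf_x\big),\\
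D_f\eta&=(2Q_2u+Q_1)f+Q_2\big(u_x\Phi_x+wf_x\big).
\end{align*}
In both cases $[\eta,f]=(\kappa-Q'(m))f$. As $m$ is conserved, \eqref{hoj} applies with $\xi=\eta/Q(m)$ and gives
\begin{equation}\label{Jdiff}
J=\frac{f\wedge\eta}{Q(m)},\qquad H=m .
\end{equation}

\paragraph{Three resonant coefficients.}
Assume (i). By Proposition \ref{probe}, $c$ is constant and \eqref{Phi} holds. Write
\[
\frac{\Phi(m+v)-\Phi(m)}{a(m)}=v+pv^2+qv^3+rv^4+\cdots,\qquad
p=\frac{a'}{2a},\quad q=\frac{a''}{6a},\quad r=\frac{a'''}{24a},
\]
and put $\sigma=q-p^2$ and $\tau=r-3pq+2p^3$. From $p'=3q-2p^2$ and $q'=4r-2pq$ we get
\begin{equation}\label{der}
p'=3\sigma+p^2 ,\qquad 4\tau=\sigma'-4p\sigma .
\end{equation}
Let $\psi=\sum_k\psi_k$, and let $W_\alpha$ be the coefficient of $z^\alpha$ in $p\psi^2+q\psi^3+r\psi^4+\cdots$. For a primitive list of length at least two, \eqref{hom} reads
\begin{equation}\label{rec}
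\big(|P(\alpha)|^2-S(\alpha)\big)\psi_\alpha+N_\alpha=\lambda_{P(\alpha)}W_\alpha ,
\end{equation}
with $\psi_\alpha=0$ if $P(\alpha)=0$. For a nonzero wave vector $n$ and an integer $j$ we have $\lambda_{jn}=-|n|^2j(j-\mu)$, where $\mu=i\,c\cdot n/|n|^2$. In the next two computations the entries of a list are written in units of $n$.

The list $A_n=\{2n,2n,-n\}$ is primitive and resonant. Equation \eqref{rec} gives
\[
\psi_{2,2}=-\tfrac12(4-\mu)p ,\qquad \psi_{2,-1}=\tfrac12(1-\mu)p ,
\]
so that $W_{A_n}=2p(\psi_{2,2}+\psi_{2,-1})+3q=3\sigma$. Therefore
\begin{equation}\label{A}
N_{A_n}=3\lambda_{3n}\,\sigma .
\end{equation}

The list $B_n=\{n,n,n,-n\}$ is also primitive and resonant. Here \eqref{rec} gives
\begin{align*}
\psi_{1,1}&=-(2-\mu)p , & \psi_{1,1,1}&=-\tfrac12(3-\mu)\big(q-2(2-\mu)p^2\big),\\
\psi_{1,-1}&=0 , & \psi_{1,1,-1}&=\tfrac12(1-\mu)\big(3q-2(2-\mu)p^2\big).
\end{align*}
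Hence
\begin{align*}
W_{B_n}&=2p(\psi_{1,1,1}+\psi_{1,1,-1})+6q\psi_{1,1}+4r\\
&=p\big(4(2-\mu)p^2-2\mu q\big)-6(2-\mu)pq+4r=4(\tau+\mu p\sigma),
\end{align*}
and
\begin{equation}\label{B}
N_{B_n}=4\lambda_{2n}\,\tau_n ,\qquad \tau_n=\tau+\mu p\sigma .
\end{equation}

If $d\ge2$, let $n_1,n_2$ be the first two unit vectors. For every integer $j\ne0$ the pair $C_j=\{jn_1,jn_2\}$ is primitive and resonant, with
\begin{equation}\label{C}
N_{C_j}=2\lambda_{j(n_1+n_2)}\,p .
\end{equation}
The factors $\lambda$ in \eqref{A}--\eqref{C} are nonzero constants.

\paragraph{Necessity: (i) implies (ii).}
We use \eqref{ode} with $K=6$. The second condition in \eqref{cond} is equivalent to $Q'+2pQ=\kappa$. Observe that (ii) holds with $\deg Q\le1$ as soon as
\begin{equation}\label{ric}
p'=\gamma p^2\quad\text{for a constant }\gamma .
\end{equation}
Indeed, either $p\equiv0$ and we take $Q=1$, or $p$ has no zeros and we take $Q=1/p$.

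By \eqref{ode} and \eqref{A}, $\sigma$ vanishes identically or nowhere. In the first case \eqref{der} gives \eqref{ric}. So assume that $\sigma$ has no zeros.

Let $d\ge2$. By \eqref{der}, $p$ is not identically zero, and so by \eqref{C} it has no zeros. Expanding both sides in the $y_k$ shows that
\[
\theta(A_{n_1})+\theta(A_{n_2})-\theta(A_{n_1+n_2})=2\theta(C_2)+\theta(C_{-1})-\theta(C_3).
\]
By \eqref{ode} this says $\sigma'/\sigma=2p'/p$. Thus $\sigma/p^2$ is constant, and \eqref{der} gives \eqref{ric}.

Let $d=1$. Now the relevant identity is
\begin{equation}\label{rel}
3\theta(A_1)+\theta(A_{-1})-\theta(A_2)=2\theta(B_2)+\theta(B_{-1})-\theta(B_3),
\end{equation}
both sides being equal to
\[
y_1+3y_{-1}+6y_2+y_{-2}-3y_3-y_{-3}-2y_4+y_6 .
\]
Define the real functions
\[
Q=|\sigma|^{-1/2},\qquad X=Q^3\tau ,\qquad Z=c\,Q^3p\sigma ,
\]
so that $Q^3\tau_n=X+iZ/n$. We claim that $X$ and $Z$ are constant.

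If they vanish together at some point, then so does $\tau_2$. By \eqref{ode} it vanishes identically, and $X\equiv Z\equiv0$. Otherwise no $\tau_n$ has a zero, and \eqref{ode} and \eqref{rel} show that $\tau_2^2\tau_{-1}/(\tau_3\sigma^3)$ is constant. That is,
\begin{equation}\label{XZ}
\frac{(X+iZ/2)^2(X-iZ)}{X+iZ/3}=\Gamma
\end{equation}
for a constant $\Gamma\ne0$. It follows that the quartic form
\[
\Gamma^{-1}(X+iZ/2)^2(X-iZ)(X-iZ/3)
\]
is real along the curve $m\mapsto(X,Z)$. Its imaginary part is not the zero polynomial, because its linear factors are not permuted by complex conjugation. The curve therefore lies in finitely many lines through the origin. Since it is connected and avoids the origin, it lies on a single ray. The left side of \eqref{XZ} is homogeneous of degree two, so \eqref{XZ} fixes the point on that ray. This proves the claim.

Write $\sigma=\varepsilon Q^{-2}$ with $\varepsilon=\pm1$. By \eqref{der},
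\[
X=-\tfrac{\varepsilon}{2}(Q'+2pQ),\qquad Z=\varepsilon c\,pQ .
\]
Thus $\kappa=Q'+2pQ$ is constant, as required. If $c\ne0$, then $pQ$ is constant too, so $Q'$ is constant. If $c=0$, substitute $p=(\kappa-Q')/2Q$ in $3\sigma=p'-p^2$ to obtain
\[
Q'^2-2QQ''=\kappa^2+12\varepsilon .
\]
Differentiation gives $QQ'''=0$, so $Q$ is a polynomial of degree at most two. This completes the proof of Theorem \ref{main}. \qed

\paragraph{Examples.}
For $\deg Q\le1$, the diffusivity is a constant multiple of $e^{su}$ or of $|u-u_*|^s$, with $s$ real. In particular, the porous medium and fast diffusion equations are Hamiltonian on positive functions in every dimension.

A graph $v(x,t)$ moving by curve shortening flow has a slope $u=v_x$ which obeys $u_t=\big(u_x/(1+u^2)\big)_x$. Here $Q=1+u^2$ and $\kappa=0$, and \eqref{Jdiff} gives the globally defined bracket
\[
J=\frac{1}{1+m^2}\,\Big(\frac{u_x}{1+u^2}\Big)_{\!x}\wedge\big(1+u^2+wu_x\big).
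\]
The same diffusivity gives a non--Hamiltonian equation for every $d\geq2$.

For $a=1+u^2$, condition \eqref{cond} reads $2uQ=(1+u^2)(\kappa-Q')$, which has no nonzero solution of degree at most two. This equation has no Hamiltonian structure near any constant, in any dimension.

\section{Burgers Equation}

For $u_t=u_{xx}+2uu_x$ on the circle, the ratio $b/a=2u$ is not constant on any interval. By Proposition \ref{probe}, the periodic Burgers equation has no Hamiltonian structure in a neighborhood of any constant state.

This does not conflict with earlier constructions. The brackets of \cite{GH} were written for fields which vanish at the ends of an interval, not for periodic fields. The Cole--Hopf map $u=\phi_x/\phi$, used in \cite{BH}, sends periodic solutions $\phi$ of the heat equation only to Burgers fields of zero mean, and it loses the scale of $\phi$. It therefore does not carry Theorem \ref{heat} over to the periodic Burgers phase space.

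\section{Navier--Stokes Equations}

Let $\E$ now be the space of smooth divergence--free vector fields on the torus, with $d\ge2$. Let $f(u)=\nu\Delta u-\Pi(u\cdot\nabla u)$, where $\nu>0$ and $\Pi$ is the Leray projection. Hamiltonian structures are defined as in Section 2.

\begin{theorem}\label{NS}
The Navier--Stokes equations have no Hamiltonian structure in a neighborhood of any uniform flow.
\end{theorem}

\begin{proof}
Suppose that one exists. The mean $m\in\mathbb R^d$ is conserved, and $f(m+v)=f(v)-m\cdot\nabla v$. On the $d-1$ components of mode $k$, the linear part acts as the scalar $\lambda_k=-\nu|k|^2-i\,m\cdot k$. As in Section 3, the Taylor series of $H$ is a function $h(m)$.

Bring $f(v)$ to normal form as in \eqref{hom}. The change of variables is independent of $m$ and commutes with translations. It therefore turns $f(m+v)$ into a resonant field $N$ with $\partial N^k/\partial m=-ikz_k$.

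Fix one component of each mode, and denote it by $z_k$. Let $J^{k0}$ be the vector of brackets of $z_k$ with the components of $m$, and let $g(k)\in\mathbb C^d$ be the coefficient of $z_k$ in it. From $N^k=\nabla h\cdot J^{k0}$ we get
\begin{equation}\label{g}
\nabla h\cdot g(k)=\lambda_k .
\end{equation}
Equation \eqref{inv}, with the sum over all components of the nonzero modes, becomes
\[
N(J^{kl})-\sum_{j\ne0}\big(\partial_jN^kJ^{jl}+\partial_jN^lJ^{kj}\big)
=i\big(z_k\,k\cdot J^{l0}-z_l\,l\cdot J^{k0}\big).
\]

Take $k,l$ such that $k\cdot l$, $k\cdot(k-l)$ and $l\cdot(k-l)$ are all nonzero, and consider the coefficient of $z_kz_l$ on the left. The contributions of the linear part of $N$ cancel. No nonlinear monomial of $N^k$ contains mode $k$, and likewise for $l$. So the only other possible contributions come from the pairs $\{k,l\}$, $\{k-l,l\}$ and $\{l-k,k\}$. A pair is resonant only when its members are orthogonal, so these contributions vanish. The right side then gives
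\[
l\cdot g(k)=k\cdot g(l).
\]

Fix $k$, and add this relation to the one for $-k$. We obtain $l\cdot\big(g(k)+g(-k)\big)=0$ for all lattice vectors $l$ outside three hyperplanes and a bounded set. Such vectors span $\mathbb R^d$, so $g(k)+g(-k)=0$. By \eqref{g} this means $\lambda_k+\lambda_{-k}=-2\nu|k|^2=0$, a contradiction.
\end{proof}

\section{Conclusions}

For the equations \eqref{eq}, the construction of \cite{H,GH} is as general as it can be: if any smooth Hamiltonian structure exists near the constant states, then the explicit structure \eqref{Jdiff} exists globally. For the heat equation on the circle, the Casimir functions of that construction can be removed, and the bracket can be inverted on an open dense set. The periodic Burgers and Navier--Stokes equations are not Hamiltonian near their constant states.

The negative results concern time independent structures on the original phase space which are smooth at the constant states. They say nothing about brackets singular at those states, or about formulations with additional fields. We have not determined the largest possible rank for the nonlinear equations in Theorem \ref{main}.

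\begin{thebibliography}{99}
\bibitem{H} S.~A. Hojman, J. Phys. A \textbf{29} (1996) 667; see also arXiv:hep-th/9406158.
\bibitem{GH} A. Gomberoff and S.~A. Hojman, \emph{Non--standard construction of Hamiltonian structures}, arXiv:solv-int/9703011.
\bibitem{BH} M.~D. Bustamante and S.~A. Hojman, \emph{Lagrangian, Hamiltonian and other structures for the heat equation and potential Burgers equation}, arXiv:math-ph/0109026.
\bibitem{BiBM} I.~A. Bizyaev, A.~V. Borisov and I.~S. Mamaev, \emph{The Hojman construction and Hamiltonization of nonholonomic systems}, SIGMA \textbf{12} (2016) 012; arXiv:1510.00181.
\bibitem{AGRV} M. Avenda\~no-Camacho, C.~C. Garc\'ia-Mendoza, J.~C. Ru\'iz-Pantale\'on and E. Velasco-Barreras, \emph{Geometrical aspects of the Hamiltonization problem of dynamical systems}, SIGMA \textbf{18} (2022) 038; arXiv:2103.00458.
\bibitem{BoBM} A.~V. Bolsinov, A.~V. Borisov and I.~S. Mamaev, \emph{Hamiltonization of non-holonomic systems in the neighborhood of invariant manifolds}, Regul. Chaotic Dyn. \textbf{16} (2011) 443.
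\bibitem{O} L.~V. Ovsiannikov, Dokl. Akad. Nauk SSSR \textbf{125} (1959) 492.
\bibitem{AGI} I.~Sh. Akhatov, R.~K. Gazizov and N.~H. Ibragimov, \emph{Group classification of equations of nonlinear filtration}, Dokl. Akad. Nauk SSSR \textbf{293} (1987) 1033.
\bibitem{BRK} G.~W. Bluman, G.~J. Reid and S. Kumei, \emph{New classes of symmetries for partial differential equations}, J. Math. Phys. \textbf{29} (1988) 806.
\bibitem{FHS} C. Foias, L. Hoang and J.-C. Saut, \emph{Navier and Stokes meet Poincar\'e and Dulac}, arXiv:1711.07184.
\bibitem{ZS} V.~E. Zakharov and E.~I. Schulman, \emph{Degenerative dispersion laws, motion invariants and kinetic equations}, Physica D \textbf{1} (1980) 192.
\end{thebibliography}

\end{document}
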